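# Color-triplet mass and an upper bound on the proton lifetime in the improved missing doublet SU(5) model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mehmood and Rehman found that the improved missing doublet model (IMDM75) gives observable proton decay if its color-triplet mass $M_T$ is chosen within $10^{11}-10^{14}$ GeV. We show that the superpartner spectrum determines $M_T$ and that the proton lifetime is bounded from above. The anomalous $U(1)_A$ symmetry gives the Giudice-Masiero Higgsino masses a seesaw form, which keeps the second pair of doublets near the supersymmetry-breaking scale. Two-loop unification then gives $M_T\simeq2\times10^{12}$ GeV for superpartners at 10 TeV, up to a Planck-scale correction. We also derive a relation between the gauge-mediated and triplet-mediated lifetimes from which both this correction and the self-coupling of the 75-plet cancel. With perturbativity, it bounds the shorter of $\tau(p\to\ell^+\pi^0)$ and $\tau(p\to\bar\nu K^+)$. For $\tan\beta=10$, 50-plets at $2\times10^{17}$ GeV and a triplet coupling of minimal $SU(5)$ size, the bound is $4\times10^{35}$ yr for a degenerate 10 TeV spectrum. It is $7\times10^{34}$ yr for a representative spectrum with a 10 TeV gravitino and unified gaugino masses. The dependence on all these inputs is given in closed form.

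## I. INTRODUCTION

A search for proton decay can exclude a grand unified theory (GUT) only if the theory limits the lifetime from above. Super-K has reached $2.4\times10^{34}$ yr for $p\to e^+\pi^0$ and $5.9\times10^{33}$ yr for $p\to\bar\nu K^+$ [1]. Hyper-K, DUNE and JUNO will extend these limits [2], so it is timely to ask which models can be tested in this strict sense.

In minimal supersymmetric $SU(5)$, unification fixes only a product of the gauge boson and adjoint masses. A small adjoint self-coupling can therefore hide the gauge-mediated decay, as used recently in [3], and Planck-suppressed operators add further freedom [4]. An upper limit has been obtained numerically for constrained soft terms and couplings of order one [5].

The missing partner mechanism [6] removes the doublet-triplet fine-tuning of that model by means of a 75-plet and 50-plets. Doubling the 5- and 50-plets suppresses dimension-five decay [7,8], and an anomalous $U(1)_A$ symmetry protects this structure in IMDM75 [9]. In such models unification is known to fix two mass combinations [7,10,11]. However, the second doublet mass and the 75-plet mass have remained free, and a Planck-suppressed gauge kinetic operator shifts both combinations [12,13]. Mehmood and Rehman [14] showed that chirality nonflipping triplet exchange is observable in IMDM75 for suitable $M_T$, but did not determine $M_T$ or bound the lifetime.

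This paper goes beyond [14] in three ways, which to our knowledge are new.

1. We show that the $\mu$ term bounds the second doublet mass, so that unification determines $M_T$ in terms of superpartner masses.
2. We derive an upper bound on the lifetime that is independent of $M_T$, the gauge boson mass, the 75-plet self-coupling and the gauge kinetic operator.
3. We allow for realistic fermion masses and for arbitrary interference between gauge and triplet exchange.

Section II describes the model and its Higgsino masses. The decay rates are obtained in Sec. III and compared with other GUTs in Sec. IV. Section V solves the unification conditions and derives the bound. We conclude in Sec. VI.

## II. IMDM75

The model [9,14] contains three families $10_i+\bar5_i+1_i$, the Higgs fields $5_h,\bar5_h,5',\bar5',75_H$, two pairs of 50-plets of mass $M_{50}\sim10^{17}-10^{18}$ GeV, and a singlet $X$. We write $\epsilon=\langle X\rangle/m_P$. The field $X$ has $U(1)_A$ charge $-1$, the 75-plet is neutral, and

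$$Q(5_h\bar5_h)=-(n+3),\quad Q(5_h\bar5')=Q(5'\bar5_h)=-1,\quad Q(5'\bar5')=n+1,\tag{1}$$

with $n$ a non-negative integer. The superpotential $\frac M2\,75_H^2-\frac{\lambda_{75}}3\,75_H^3$ gives the vacuum expectation value (VEV) $\upsilon=3M/4\lambda_{75}$ and the spectrum of Table I, with

$$M_\chi=\sqrt{24}\,g_5\upsilon,\qquad M_\Sigma\equiv M_{(8,3)}=\tfrac{10}{3}\lambda_{75}\upsilon.\tag{2}$$

**TABLE I.** Heavy multiplets [7,14]. The 75-plet masses are in units of $\lambda_{75}\upsilon$.

| Multiplet | States | Mass | $(b_1,b_2,b_3)$ |
|---|---|---|---|
| $(8,3,0)$ | 24 | $10/3$ | $(0,16,9)$ |
| $(3,1,5/3)$ + conj. | 6 | $-8/3$ | $(10,0,1)$ |
| $(6,2,5/6)$ + conj. | 24 | $4/3$ | $(10,6,10)$ |
| $(8,1,0)$ | 8 | $2/3$ | $(0,0,3)$ |
| $(1,1,0)$ | 1 | $-4/3$ | $(0,0,0)$ |
| Goldstone multiplets | 12 | $0$ | included in $\chi$ |
| Vector multiplets $\chi$ | 12 | $M_\chi$ | $b^\chi=(-10,-6,-4)$ |
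| Each triplet pair | 6 | $M_{T1},M_{T2}$ | $b^T=(2/5,0,1)$ |

Integrating out the 50-plets leaves

$$W\supset M_{T1}H_T\bar H_T'+M_{T2}H_T'\bar H_T+M_D'\,5'\bar5',\qquad M_D'\sim\epsilon^{n+1}m_P.\tag{3}$$

Here $M_{T1,2}\sim\lambda^2\upsilon^2/M_{50}$, where $\lambda$ stands for the $5\cdot75\cdot50$ couplings. We define $M_T^2=M_{T1}M_{T2}$. The primed 5-plets couple to matter only at order $\epsilon^{n+2}$, which we neglect.

As in [14], the remaining doublet masses come from the Giudice-Masiero mechanism [15]. We assume a $U(1)_A$-neutral hidden sector, $|F_X|\lesssim m_{3/2}\langle X\rangle$, and no nonperturbative doublet mass. Equation (1) then allows

$$K\supset\frac{X^\dagger}{m_P}\left(c_{12}5_h\bar5'+c_{21}5'\bar5_h\right)+c_{11}\left(\frac{X^\dagger}{m_P}\right)^{n+3}5_h\bar5_h+{\rm h.c.},\tag{4}$$

where the $c_{ij}$ are order-one functions of the hidden fields. An operator with one power of $X^\dagger$ was used in [16] for a single pair of 5-plets. In IMDM75 such operators are off-diagonal, and the Higgsino mass matrix is

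$$\mathcal M_D=\begin{pmatrix}\mu_{11}&\mu_{12}\\ \mu_{21}&M_D'\end{pmatrix},\qquad \mu_{12},\mu_{21}\sim\epsilon\,m_{3/2},\qquad \mu_{11}\sim\epsilon^2m_{3/2}\frac{M_D'}{m_P}.\tag{5}$$

Let $m_1\le m_2$ be its singular values, and let $\bar\mu^2=|\mu_{12}\mu_{21}|$. From $m_1m_2=|\det\mathcal M_D|$ and $m_2\ge|M_D'|$ we get $(m_1-|\mu_{11}|)\,m_2\le\bar\mu^2$.

For $\epsilon\le0.2$, $m_{3/2}\le10^3$ TeV and $M_D'\le10^{14}$ GeV, the entry $\mu_{11}$ is at most a few GeV. Chargino searches require $m_1\gtrsim100$ GeV. Hence $\mu_{11}$ is negligible and

$$m_1m_2\simeq\bar\mu^2,\qquad |M_D'|\le m_2\simeq\bar\mu^2/m_1.\tag{6}$$

The second pair of doublets must therefore be light. For $m_{3/2}=10$ TeV and $\bar\mu\le0.2\,m_{3/2}$, we need $M_D'\lesssim40$ TeV, or $n\gtrsim13$ at $\epsilon=0.1$. The choice $n=2$ mentioned in [14] would leave a Higgsino mass parameter below 1 GeV.

Three of the four scalar doublets are heavy. Two have masses $m_{A1},m_{A2}\lesssim\max(m_2,m_{3/2})$, and the third has $m_{A3}\lesssim m_{3/2}$. Unification will depend on this sector only through

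$$m_H\equiv\left[(m_1m_2)^4m_{A1}m_{A2}m_{A3}\right]^{1/11}\lesssim\left[\bar\mu^8\,m_{3/2}\max\left(m_{3/2}^2,\bar\mu^4/m_1^2\right)\right]^{1/11}.\tag{7}$$

For $\bar\mu\le0.2\,m_{3/2}$ this gives $m_H\lesssim4$, $15$ and $60$ TeV at $m_{3/2}=10$, $30$ and $100$ TeV. We treat the soft terms as inputs that break the electroweak symmetry, and define $\cos\beta=\langle H_d\rangle/174$ GeV.

Realistic fermion masses require the operator $75_H\,10\,\bar5\,\bar5_h/m_P$. The VEV of $75_H$ acts on $(Q,U^c,E^c)\subset10$ with eigenvalues in the ratio $1:-1:-3$. If $Y$ is the renormalizable Yukawa matrix and $Y'$ the correction, then $Y_d=Y+Y'$ and $Y_e^T=Y-3Y'$. The couplings of $\bar H_T$ to $QL$ and $U^cD^c$ are [16]

$$Y_{QL}=Y_d,\qquad Y_{UD}=Y-Y'=\tfrac12\left(Y_d+Y_e^T\right).\tag{8}$$

As in [14,16], we keep the up-type Yukawa matrix renormalizable, and hence symmetric.

The first relation in Eq. (8) survives the running down to $M_T$. The pair $(L,\bar H_T)$ has the same gauge charges as $(H_d,D^c)$, and the top Yukawa coupling enters both sides through $Q$ alone. We neglect the small effects of the bottom, tau and neutrino couplings, and finite threshold corrections to the quark masses.

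## III. PROTON DECAY IN IMDM75

### A. Dimension-five proton decay

By Eq. (3), the chirality flipping operators are suppressed by $M_{\rm eff}=M_T^2/M_D'$ [9]. For sfermions and Higgsinos of common mass $m_0$, Ref. [17] gives

$$\tau_5\simeq4\times10^{35}\ {\rm yr}\ \sin^42\beta\left(\frac{m_0}{100\ {\rm TeV}}\right)^2\left(\frac{M_{\rm eff}}{10^{16}\ {\rm GeV}}\right)^2.\tag{9}$$

The further suppression by $\mu/M_D'$ invoked in [14] does not occur. Once the heavy fields are integrated out, the dressing loops are those of the minimal model.

Comparison with the nonflipping lifetime $\tau_T$ of Eq. (14) below gives the estimate

$$\tau_5/\tau_T\sim10^5\,\zeta^2\,(m_0/M_D')^2,\tag{10}$$

where $\zeta$ is a flavor factor of order one. The triplet mass has canceled. Nonflipping exchange thus dominates only if $M_D'$ is within a few hundred times $m_0$, which Eq. (6) ensures for the spectra considered here. We neglect dimension-five decay from now on.

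### B. Observable chirality nonflipping dimension-six proton decay

Gauge exchange generates $\mathcal O_1=(U^cD^c)^\dagger QL$ and $\mathcal O_2=(U^cE^c)^\dagger QQ$ with strength $G=g_5^2/M_\chi^2=1/(24\upsilon^2)$.

Exchange of $\bar H_T$ gives $K\supset|Y_{QL}QL+Y_{UD}U^cD^c|^2/M_{T2}^2$, which contributes to $\mathcal O_1$ only. Exchange of $H_T$ adds $y_u^2/M_{T1}^2$ to $\mathcal O_2$. For $M_{T1}\gtrsim3\times10^{11}$ GeV this is at most about 1% of $G\sim10^{-32}$ GeV$^{-2}$, and we drop it.

Let $(\nu_l,e_l)$ be the $SU(5)$ partner of the mass eigenstate $d^c_l$. These leptons need not be mass eigenstates, but they are orthonormal. With $y_k=(y_d,y_s,y_b)$ and the CKM matrix $V$, Eq. (8) gives the coefficients

$$\begin{aligned}(u_Rd_{Rj})(d_{Lk}\nu_l):&\quad aV_{uk}\delta_{jl}+a_jy_k\delta_{kl},\\ (u_Rd_{Rj})(u_Le_l):&\quad-(a\,\delta_{jl}+a_jw_l),\qquad w_l=V_{ul}^*y_l.\end{aligned}\tag{11}$$

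Here $a=A_1G$ and $|a_j|=A_T|(Y_{UD})_{1j}|/M_{T2}^2$. The $A$'s are renormalization factors, and we leave the phases of $a_j$ arbitrary.

In $\mathcal O_2$ the $d$ quark can come from either doublet. The antilepton therefore appears with the flavor vector $V_{jd}+V_{ud}\delta_{j1}$, whose squared norm is $1+3|V_{ud}|^2$. This standard factor is missing from the rate in [14]. Let $f$ be the fraction of this squared norm along $\tau^c$. It is negligible unless $\tau^c$ mixes strongly with the first-family 10-plet.

Summing over neutrinos and over $\ell=e,\mu$, and neglecting lepton masses, we obtain

$$\begin{aligned}
\Gamma_{\bar\nu\pi^+}&=F_{\pi^+}T_{\pi^+}^2\,|aV_{ud}+a_1y_d|^2,\\
\Gamma_{\bar\nu K^+}&=F_{K^+}\left(|T'aV_{us}+T''a_2y_d|^2+|T'a_1y_s+T''aV_{ud}|^2\right),\\
\Gamma_{\ell^+\pi^0}&=F_{\pi^0}T_{\pi^0}^2\left(\|P(a\hat e_1+a_1w)\|^2+(1-f)(1+3|V_{ud}|^2)A_2^2G^2\right).
\end{aligned}\tag{12}$$

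Here $F_x=(m_p/32\pi)(1-m_x^2/m_p^2)^2$, $\hat e_1=(1,0,0)$, and $P$ removes the $\tau$ component. We use the same lattice matrix elements [18] as [14]. In GeV$^2$ they are $T_{\pi^0}=-0.131$, $T_{\pi^+}=-0.186$, $T'=\langle K^+|(ud)_Rs_L|p\rangle=-0.134$ and $T''=\langle K^+|(us)_Rd_L|p\rangle=-0.049$.

We define one lifetime for each mediator,

$$\frac1{\tau_\chi}=F_{\pi^0}T_{\pi^0}^2(1+3|V_{ud}|^2)A_2^2G^2,\qquad\frac1{\tau_T}=F_{K^+}T'^2A_T^2\,\frac{\zeta^2y_d^2y_s^2}{M_T^4}.\tag{13}$$

The factor $\zeta=|(Y_{UD})_{11}|M_{T1}/(y_dM_{T2})$ contains all the unknown flavor dependence of $\tau_T$. Minimal $SU(5)$ couplings and equal triplet masses give $\zeta\simeq1$.

The renormalization factors are $A=1.247\exp(\sum_bk_bI_b)$ [19], summed over the relevant intervals of Table II. In the supersymmetric range, $k=(\frac{11}{15},3,\frac83)$ for $\mathcal O_1$ and $(\frac{23}{15},3,\frac83)$ for $\mathcal O_2$. Below it, $k=(\frac{11}{10},\frac92,4)$ and $(\frac{23}{10},\frac92,4)$. This gives $A_1=2.73$ and $A_2=2.89$, and $A_T=2.30$ for $\mathcal O_1$ run from $M_T$.

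Running $y_s^{\rm SM}(10\ {\rm TeV})=2.4\times10^{-4}$ [20] up to $M_T$ gives $y_s=1.28\times10^{-4}/\cos\beta$. With $y_s/y_d=19.9$,

$$\begin{aligned}\tau_\chi&=\tau_\chi^0\left(\frac{\sqrt{24}\,\upsilon}{9.51\times10^{15}\ {\rm GeV}}\right)^4,&\tau_\chi^0&=3.46\times10^{34}\ {\rm yr},\\ \tau_T&=\rho\,\tau_T^0\left(\frac{M_T}{2.11\times10^{12}\ {\rm GeV}}\right)^4,&\tau_T^0&=1.29\times10^{35}\ {\rm yr},\end{aligned}\tag{14}$$

where $\rho=(101\cos^2\beta/\zeta)^2$ equals one for $\tan\beta=10$ and $\zeta=1$.

We now show that interference cannot hide either mediator. Let $\tau_{\min}$ be the shorter of the $\ell^+\pi^0$ and $\bar\nu K^+$ partial lifetimes. Equation (12) and the triangle inequality give

$$\Gamma_{\ell^+\pi^0}\ge\frac{1-f}{\tau_\chi},\qquad\Gamma_{\bar\nu K^+}^{1/2}\ge\tau_T^{-1/2}-0.13\,\tau_\chi^{-1/2},$$

where $0.13=(F_{K^+}\tau_\chi)^{1/2}|T''aV_{ud}|$. It follows that $\tau_\chi\ge(1-f)\tau_{\min}$ and $\tau_T\ge(1-f)\tau_{\min}/1.13^2$. For any weight $0\le p\le1$,

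$$\tau_{\min}\le\frac{1.13^{2p}}{1-f}\,\tau_\chi^{1-p}\tau_T^{\,p}.\tag{15}$$

For the total lifetime $\tau_p$, even $f$ can be eliminated. Put $u=aV_{ud}$ and $s=a_1y_s$. In units of $(m_p/32\pi)$ GeV$^4$, the two neutrino rates sum to at least

$$|0.182\,u+0.0091\,s|^2+|0.0354\,u+0.0969\,s|^2.$$

The minimum over $s$ is $0.955\,|0.182\,u|^2$, which corresponds to a rate $0.42/\tau_\chi$. The minimum over $u$ is $0.928\,|0.0969\,s|^2$, which corresponds to $0.928/\tau_T$. Thus, for arbitrary lepton mixing,

$$\tau_p\le\min(2.4\,\tau_\chi,\ 1.08\,\tau_T).\tag{16}$$

## IV. IMDM75 VERSUS OTHER GUTs

For pure gauge exchange, Eq. (12) gives $\Gamma_{\bar\nu K^+}/\Gamma_{\bar\nu\pi^+}=0.053$. This ratio is known to be independent of flavor when the up-type Yukawa matrix is symmetric [21].

Scalar exchange is known to favor kaons [22]. In IMDM75, the relation $Y_{QL}=Y_d$ makes this quantitative for any fit to the lepton masses. Setting $G=0$ in Eq. (12) and using $\|Pw\|\le\|w\|$, we find

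$$\frac{\Gamma_{\bar\nu K^+}}{\Gamma_{\bar\nu\pi^+}}\ge\frac{F_{K^+}T'^2y_s^2}{F_{\pi^+}T_{\pi^+}^2y_d^2}\simeq112,\qquad\frac{\Gamma_{\bar\nu K^+}}{\Gamma_{\ell^+\pi^0}}\ge\frac{F_{K^+}T'^2y_s^2}{F_{\pi^0}T_{\pi^0}^2\|w\|^2}\simeq6.1.\tag{17}$$

Here $\|w\|^2/y_s^2=0.094$ follows from $|V_{us}|=0.225$ and $|V_{ub}|y_b/y_s=0.20$.

The two mediators can be comparable, as Sec. V shows. At $\tau_T=\tau_\chi$ the triplet raises the $\bar\nu K^+$ rate by a factor of at least 30, but changes the $\bar\nu\pi^+$ amplitude by at most 14%. The signature is then comparable $\ell^+\pi^0$ and $\bar\nu K^+$ rates. By contrast, gauge-dominated $SU(5)$ gives $\Gamma_{\bar\nu K^+}/\Gamma_{\ell^+\pi^0}\simeq0.02$, and gauge exchange in flipped $SU(5)$ gives no $\bar\nu K^+$ signal [23].

## V. GAUGE COUPLING UNIFICATION

### A. Matching conditions

Let $x_a=8\pi^2/g_a^2$. The operator $d\,\mathcal{WW}\,75_H/m_P$ shifts $x_a$ by $\delta_aD$, where $\delta=(5,-3,-1)$ and $D=32\pi^2d\,\upsilon/m_P$ in the normalization of [14].

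We use the exact relation between holomorphic and canonical gauge couplings [24]. It requires no wave-function factors for the 75-plet fragments, so it remains accurate when they lie well below $M_\chi$. We normalize all fields at $M_\chi$, and first place all superpartners and extra doublets at $m_S=10$ TeV. Then

$$\begin{aligned}x_a(m_S)&+C_a\ln g_a^2(m_S)+\sum_{i\ \rm light}T_a(i)\ln Z_i(m_S)\\&=x_5+5\ln g_5^2+\delta_aD+b_a\ln\frac{M_\chi}{m_S}+\sum_{i\ \rm heavy}b_a^i\ln\frac{M_\chi}{|m_i^0|},\end{aligned}\tag{18}$$

with $C_a=(0,2,3)$ and $b_a=(\frac{36}5,2,-3)$.

The holomorphic masses $m_i^0$ are those of Table I for the 75-plet, $Z_TM_T$ for the triplets, and $\sqrt{24}\,\upsilon$ for the vectors. Since $b_a^\chi=2(C_a-5)$, the last choice reproduces the one-loop $\overline{\rm DR}$ threshold at $M_\chi$. The 75-plet contributes $b_a^\Sigma\ln(M_\chi/M_\Sigma)+s_a$, where $b^\Sigma=(20,22,23)$ and $s=(11.39,5.50,14.21)$.

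For each $a$, the coefficients $b_a+2b_a^T+b_a^\Sigma+b_a^\chi$ sum to 18. The unified coupling therefore enters only through $\Omega\equiv\Omega(M_\chi)$, where

$$\Omega(Q)=x_5(Q)+5\ln g_5^2(Q)+18\ln(Q/m_S).\tag{19}$$

At the top mass we take $g_Y=0.35830$, $g_2=0.64779$ and $g_3=1.1648$ [25], corresponding to $\alpha_3(M_Z)=0.1180$. Two-loop running and the conversion $x_a\to x_a-C_a/6$ to $\overline{\rm DR}$ give the first row of Table II. The remaining rows follow by iterating the running with the solution found below.

**TABLE II.** Couplings and integrals $I_b=\int d\ln Q\,g_b^2/16\pi^2$, evaluated with $x_b$ linear in $\ln Q$ on each interval. The last row excludes the 75-plet thresholds.

| Interval | $\Delta\ln Q$ | $x_a$ at upper end | $I_b$ |
|---|---|---|---|
| $M_Z\to m_S$ | 4.70 | $(352.12,\ 200.29,\ 86.80)$ | $(0.0065,\ 0.0121,\ 0.0340)$ |
| $m_S\to M_T$ | 19.2 | $(211.9,\ 158.2,\ 142.8)$ | $I'=(0.035,\ 0.054,\ 0.085)$ |
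| $M_T\to M_\chi$ | 8.1 | $(146.1,\ 140.5,\ 149.6)$ | $I''=(0.023,\ 0.027,\ 0.028)$ |

Two-loop accuracy requires the $Z_i$ only at one loop, where $\ln Z_i=-4\sum_bC_b(i)I_b$ plus the top Yukawa term. The combination $\omega_a=-\sum_iT_a(i)\ln Z_i-2b_a^T\ln Z_T$ is

$$\omega=\begin{pmatrix}8.32&7.2&17.6\\2.4&24&24\\2.2&9&32\end{pmatrix}(I'+I'')+\begin{pmatrix}\frac{16}{75}&0&\frac{64}{15}\\0&0&0\\\frac8{15}&0&\frac{32}3\end{pmatrix}I''-\begin{pmatrix}5.2\\6\\4\end{pmatrix}I_t=\begin{pmatrix}2.99\\4.57\\4.64\end{pmatrix}.\tag{20}$$

Here $I_t=\int d\ln Q\,y_t^2/16\pi^2=0.037$ follows from the one-loop solution with $y_t(m_S)=0.77$.

For a general spectrum, let a hat denote a mass in units of $m_S$. Each Higgsino pair contributes $\frac23(\frac35,1,0)$ to $b_a$ and each scalar doublet contributes $\frac16(\frac35,1,0)$. These combine into the mass $m_H$ of Eq. (7). With wino, gluino and common sfermion masses $M_2$, $M_3$ and $m_0$, the thresholds are

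$$\Delta=\tfrac{11}6\left(\tfrac35,1,0\right)\ln\hat m_H+\left(0,\tfrac43,0\right)\ln\hat M_2+(0,0,2)\ln\hat M_3+(2,2,2)\ln\hat m_0.\tag{21}$$

Define $L_T=\ln(M_T/m_S)$, $L_\Sigma=\ln(M_\Sigma/m_S)$ and $L_V=\ln(\sqrt{24}\,\upsilon/m_S)$. Equation (18) becomes

$$\begin{aligned}\Omega+5D&=337.74+\tfrac45L_T+20L_\Sigma-10L_V+\Delta_1,\\ \Omega-3D&=188.36+22L_\Sigma-6L_V+\Delta_2,\\ \Omega-D&=67.67+2L_T+23L_\Sigma-4L_V+\Delta_3.\end{aligned}\tag{22}$$

The constants are $x_a+C_a\ln g_a^2-\omega_a-s_a$. We hold $\omega_a$ and the renormalization factors at their reference values, since they vary only logarithmically with the masses.

### B. Color-triplet mass

The combinations $(-1,3,-2)$ and $(5,-3,-2)$ of Eq. (22), familiar from [7,10], give

$$\begin{aligned}\tfrac{24}5L_T&=92.00+12D+\tfrac{22}5\ln\hat m_H+4\ln(M_2/M_3),\\24L_V+12L_\Sigma&=988.28-36D-4\ln(\hat M_2\hat M_3).\end{aligned}\tag{23}$$

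By Eq. (2), $L_\Sigma=L_V+\ln(0.680\,\lambda_{75})$. Hence

$$\begin{aligned}M_T&=2.11\times10^{12}\ {\rm GeV}\ \hat m_H^{11/12}(M_2/M_3)^{5/6}\,e^{5D/2},\\ \sqrt{24}\,\upsilon&=9.51\times10^{15}\ {\rm GeV}\ \lambda_{75}^{-1/3}(\hat M_2\hat M_3)^{-1/9}\,e^{-D}.\end{aligned}\tag{24}$$

At the reference point, with $\lambda_{75}=1$ and $D=0$, we find $g_5=0.77$ and $M_\chi=7.4\times10^{15}$ GeV. Near it, $D\simeq0.26\,d$.

Equations (7) and (24) together make an intermediate triplet mass a consequence of the model. For $M_2=M_3/3$ and $D=0$ they give $M_T\lesssim4\times10^{11}$ GeV at $m_{3/2}=10$ TeV, and $M_T\lesssim4\times10^{12}$ GeV at 100 TeV. The reference value of $M_T$ corresponds to $\lambda\simeq0.3$ for $M_{50}=2\times10^{17}$ GeV.

### C. Upper bound on the proton lifetime

Equations (14) and (24) give $\tau_\chi\propto e^{-4D}$ and $\tau_T\propto e^{10D}$. The Planck-scale operator can thus lengthen one lifetime only by shortening the other:

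$$\tau_\chi^{5/7}\tau_T^{2/7}=\lambda_{75}^{-20/21}\,\tau_{\rm I},\qquad\tau_{\rm I}=5.0\times10^{34}\ {\rm yr}\ \rho^{2/7}\,\hat m_H^{22/21}\hat M_2^{40/63}\hat M_3^{-80/63}.\tag{25}$$

This is the $d$-independent mass relation of [14], expressed through lifetimes. It bounds them for $\lambda_{75}\ge1$, but gives no information as $\lambda_{75}\to0$.

To cover small $\lambda_{75}$, we take the combination $(47,135,-170)/12$ of Eq. (22). It is orthogonal to both $\delta$ and $b^\Sigma$, so $D$ and $M_\Sigma$ cancel together:

$$\begin{aligned}\Omega&=2483.21-50L_V-25.2L_T+\sigma\\&=621.2-12.5\ln\frac{\tau_\chi}{\tau_\chi^0}-6.3\ln\frac{\tau_T}{\rho\,\tau_T^0}+\sigma,\end{aligned}\tag{26}$$

where $\sigma=\frac{374}{15}\ln\hat m_H+15\ln\hat M_2-\frac{85}3\ln\hat M_3+2\ln\hat m_0$. Long lifetimes therefore require a small $\Omega$, which means a strong unified coupling.

We require the theory to remain perturbative up to $M_{50}$, in the sense that $x_5(M_{50})\ge30$, or $\alpha_5\le0.21$. At this value the two-loop gauge term in $dx_5/d\ln Q=-18-539/x_5$ equals the one-loop term.

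Between $M_\chi$ and $M_{50}$, the relation of [24] reads

$$\frac{d\Omega}{d\ln Q}=2\sum_iT(i)\gamma_i,\qquad16\pi^2\gamma_i=\tfrac12\sum_{jk}|Y_{ijk}|^2-2C(i)g_5^2,\tag{27}$$

with the anomalous dimensions $\gamma_i$ taken at one loop. We now show that this derivative is negative.

The matter fields and 5-plets contribute $-49.2\,g_5^2+6y_t^2+7y_b^2+y_\nu^2$ to $16\pi^2\sum T\gamma$. This is negative when the Yukawa couplings do not exceed $g_5$, as we assume.

For the 75-plet it is enough to consider its singlet component, whose canonically normalized VEV is $\sqrt{18}\,\upsilon$. Its coupling to a fragment of mass $m_j$ is $(m_j-M)/(\sqrt{18}\,\upsilon)$. Table I gives $\sum_j(m_j-M)^2=224\,\lambda_{75}^2\upsilon^2$, and $C(75)=8$. Hence

$$16\pi^2\gamma_{75}=\tfrac{56}9\lambda_{75}^2-16g_5^2.\tag{28}$$

Suppose that $\lambda_{75}<1$ and $g_5^2\ge7/18$ at $M_\chi$. Then $\gamma_{75}<0$ at that scale. It stays negative at higher scales, because $d\ln(\lambda_{75}/g_5)/d\ln Q=3\gamma_{75}-18g_5^2/16\pi^2<0$. Thus $\Omega(Q)$ decreases with $Q$. Since $x_5+5\ln g_5^2$ increases with $x_5$ for $x_5>5$,

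$$\Omega\ge\Omega(M_{50})\ge586.1+18\ln\frac{M_{50}}{2\times10^{17}\ {\rm GeV}}.\tag{29}$$

If instead $g_5^2<7/18$, then $x_5(M_\chi)>203$. The same lower bound on $\Omega$ then follows directly from Eq. (19) for any $M_\chi>2\times10^{-4}M_{50}$.

Combining Eqs. (26) and (29), we obtain for $\lambda_{75}<1$

$$\begin{aligned}&\tau_\chi^{0.665}\tau_T^{0.335}\le\tau_{\rm II},\\&\tau_{\rm II}=3.5\times10^{35}\ {\rm yr}\ \rho^{0.335}\,\frac{\hat m_H^{1.33}\hat M_2^{0.80}\hat m_0^{0.11}}{\hat M_3^{1.51}}\left(\frac{2\times10^{17}\ {\rm GeV}}{M_{50}}\right)^{0.96}.\end{aligned}\tag{30}$$

Equations (25) and (30) together cover every $\lambda_{75}$. Inserting them into Eqs. (15) and (16) gives our main result,

$$\boxed{\ \tau_{\min}\le\frac{\max(1.07\,\tau_{\rm I},\ 1.09\,\tau_{\rm II})}{1-f},\qquad\tau_p\le1.9\max(\tau_{\rm I},\tau_{\rm II}).\ }\tag{31}$$

These bounds do not depend on $M_T$, $M_\chi$, $\lambda_{75}$, $d$ or the interference phases.

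**TABLE III.** Examples with $\zeta=1$, $f=0$ and $M_{50}=2\times10^{17}$ GeV. Lifetimes are in units of $10^{34}$ yr. Starred rows assume $D=0$ and $\lambda_{75}=1$.

| | A | B | C |
|---|---|---|---|
| $(m_H,M_2,M_3,m_0)$ in TeV | $(10,10,10,10)$ | $(4,2,6,10)$ | $(15,3,9,30)$ |
| $\tan\beta$ | 10 | 10 | 5 |
| $M_T$ in $10^{12}$ GeV $^*$ | 2.1 | 0.36 | 1.2 |
| $\tau_\chi$ $^*$ | 3.5 | 8.9 | 6.2 |
| $\tau_T$ $^*$ | 13 | 0.012 | 22 |
| Bound on $\tau_{\min}$, $\lambda_{75}\ge1$ | 5.4 | 1.4 | 9.5 |
| Bound on $\tau_{\min}$, any $\lambda_{75}$ | 38 | 6.7 | 81 |

Table III shows three spectra. B and C use the largest $m_H$ allowed by Eq. (7) for $m_{3/2}=10$ and 30 TeV with $\bar\mu\le0.2\,m_{3/2}$. For B, Super-K already excludes $D=0$ at $\zeta=1$. Its remaining parameter space has $\tau_{\min}\le6.7\times10^{34}$ yr. This is comparable to the sensitivities compiled in [14], namely $7.8\times10^{34}$ yr for $e^+\pi^0$ and $(3.2-6.2)\times10^{34}$ yr for $\bar\nu K^+$.

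Equation (31) weakens if $(Y_{UD})_{11}$ is tuned toward zero. A bound independent of $\zeta$ and $\tan\beta$ remains, although it depends on $D$. Eliminating $L_T$ between Eqs. (23) and (26) gives, for $\lambda_{75}<1$,

$$\tau_\chi\le5.7\times10^{35}\ {\rm yr}\ e^{-5.04D}\,\frac{\hat m_H^{0.15}\hat m_0^{0.16}}{\hat M_2^{0.48}\hat M_3^{0.59}}\left(\frac{2\times10^{17}\ {\rm GeV}}{M_{50}}\right)^{1.44}.\tag{32}$$

We estimate that the prefactors of $\tau_{\rm I}$ and $\tau_{\rm II}$ are reliable to about a factor of two. An error of $0.0009$ in $\alpha_3(M_Z)$ changes them by about 30%, and the lattice errors of [18] by about 20%. The smaller matrix elements found at the physical pion mass [26] would raise them by about 50%. Finite one-loop corrections to the decay operators [12] are not included.

## VI. CONCLUSION

In IMDM75 with a Giudice-Masiero $\mu$ term, the $U(1)_A$ charges keep the second pair of doublets near the supersymmetry-breaking scale. This is the reason that chirality nonflipping triplet exchange dominates over dimension-five decay. Through unification it also fixes the intermediate triplet mass, Eq. (24), which had previously been an input.

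The two parameters that could otherwise hide the decay, $d$ and $\lambda_{75}$, cancel from one combination of the matching conditions. Perturbativity then gives the upper bound of Eq. (31), which holds with realistic fermion masses and arbitrary interference.

The bound is not absolute. It grows with the superpartner scale and as $\zeta$ decreases, and for heavier spectra it lies beyond planned experiments. The model also requires a large integer $n$, and its gauge coupling still becomes strong not far above $M_{50}$. For a gravitino mass near 10 TeV, unified gaugino masses and untuned triplet couplings, however, Hyper-K and DUNE can probe most of the remaining range of lifetimes.
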